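# On the Minimal Scalar Potential for Quark Masses, Mixing and CP Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the flavon potential of Minimal Flavour Violation must be for its minimum to fix all quark masses, the three mixing angles and a non-zero CP phase. With the two bi-fundamental Yukawa fields alone, operators of dimension twelve are necessary and sufficient. The threshold rises to sixteen if CP is broken only spontaneously. At the renormalizable level, two additional fundamentals never suffice, while three can produce any realistic spectrum and mixing as the absolute minimum. With three fundamentals there is always a light scalar, whose mass for the observed couplings is at most of order the charm Yukawa coupling times the flavour scale. With four, all hierarchies can be reproduced exactly while the physical scalars stay heavy. All results are analytic and refer to the classical potential.

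## 1 Introduction

The Standard Model accommodates the quark masses and the CKM matrix but does not explain them. In Minimal Flavour Violation (MFV) [1,2] the Yukawa couplings are the only quantities that break

$$G_f=SU(3)_{Q}\times SU(3)_{U}\times SU(3)_{D}. \tag{1}$$

This suggests reading them as vacuum expectation values of flavons $\Sigma_u\sim(3,\bar3,1)$ and $\Sigma_d\sim(3,1,\bar3)$, coupled through the dimension-five operators

$$\mathcal L_Y=\overline Q_L\frac{\Sigma_d}{\Lambda_f}D_RH+\overline Q_L\frac{\Sigma_u}{\Lambda_f}U_R\tilde H+\text{h.c.} \tag{2}$$

The flavour parameters must then follow from a $G_f$-invariant potential $V$.

Alonso, Gavela, Merlo and Rigolin [3] studied this potential systematically. They found no natural mixing at the renormalizable level, as also noticed in ref. [4]. For two families they showed that a Cabibbo angle becomes possible at dimension eight. With flavons in the fundamental representation they obtained one heavy family and one angle. The natural extrema of a general potential were identified in ref. [5]. Espinosa, Fong and Nardi [6] showed that small corrections cannot lift the vanishing Yukawa eigenvalues unless light scalars are present, and they generated hierarchies by adding fundamentals.

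The most complete result we know in this framework is that of Fong and Nardi [7,8]. They added four fundamentals and argued, by counting directions in flavour space, that this content is minimal. They found numerically a CP-violating minimum, with non-hierarchical couplings, that approximates the data; it has $y_u/y_t\simeq2\times10^{-4}$ and $|\mathcal V_{ub}|\simeq0.027$. More recent proposals replace eq. (2) by operators built from higher representations [9,10] or from many triplets [11].

Our aim is to find the exact requirements for a realistic vacuum. We use three terms:

- A configuration is *realistic* if the six Yukawa eigenvalues are non-zero and distinct within each sector, and the Jarlskog parameter $J$ [12] of the CKM matrix $\mathcal V$ is non-zero.
- A local minimum is *flat* if arbitrarily close to it there are other minima of equal energy with different masses or different $|\mathcal V_{ij}|$. Such a minimum does not determine the flavour parameters.
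- A potential *realizes* given parameters if its absolute minima form one $G_f$ orbit with those parameters, and the only massless scalars are the Goldstone bosons of $G_f$.

The results are the following.

| Fields besides $\Sigma_{u,d}$ | Potential | Outcome |
|---|---|---|
| none | dimension $\le 11$ | every realistic minimum is flat |
| none | dimension 12 | any realistic parameters can be realized |
| none | CP invariant, dimension $\le14$ | every realistic minimum is flat |
| none | CP invariant, dimension 16 | any realistic parameters, up to the sign of $J$ |
| up to two fundamentals, or one sextet, or one real octet | renormalizable | every realistic minimum is flat |
| three fundamentals | renormalizable | any realistic parameters, always with a light scalar |
| four fundamentals | renormalizable | any parameters, with scalar masses bounded below |

The negative statements hold for all values of the couplings. In the positive ones the couplings are chosen to fit the data, so they establish what is possible and do not predict the hierarchies. Throughout, the Yukawa couplings are those of eq. (2), the Higgs field is left out of the potential, and $\Lambda_f=1$ unless it is displayed.

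Section 2 deals with bi-fundamentals alone and sect. 3 with renormalizable extensions. We conclude in sect. 4. Three auxiliary arguments are given in the Appendices.

## 2 The Bi-Fundamental Approach

### 2.1 The invariants

Let $X_q=\Sigma_q\Sigma_q^\dagger$ for $q=u,d$. The eigenvalues of $X_u$ and $X_d$ are the squared Yukawa couplings, denoted $u_i$ and $d_j$ in increasing order. Their eigenvectors are $e_u,e_c,e_t$ and $e_d,e_s,e_b$. We write $\Delta_u=\prod_{i<j}(u_j-u_i)$, likewise $\Delta_d$, and $P_{ij}=|\mathcal V_{ij}|^2$.

Every polynomial invariant under $SU(3)_U\times SU(3)_D$ is a polynomial in the entries of $X_q$, in $\det\Sigma_q$ and in its conjugate [13]. The generators for a pair of $3\times3$ matrices under conjugation are also known [14,15]. It follows that every $G_f$-invariant potential is a polynomial in these thirteen real quantities:

| Invariant | Dimension |
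|---|---|
| $A_q=\mathrm{Tr}X_q$ | 2 |
| $\mathrm{Re}\,B_q,\ \mathrm{Im}\,B_q$, with $B_q=\det\Sigma_q$ | 3 |
| $A_{qq}=\mathrm{Tr}X_q^2$, $\ I_{11}$ | 4 |
| $I_{21},\ I_{12}$ | 6 |
| $I_{22}$ | 8 |
| $\mathcal J$ | 12 |

Here

$$I_{kl}=\mathrm{Tr}(X_u^kX_d^l)=\sum_{ij}P_{ij}\,u_i^k\,d_j^l,\qquad \mathcal J=2\Delta_u\Delta_d\,J, \tag{3}$$

and $\mathcal J$ equals $i\det[X_u,X_d]$ up to a sign convention. Since $G_f$ is compact, two configurations with the same thirteen invariants lie on the same orbit.

Realistic configurations have three properties. The first is standard [12], and the other two are derived in Appendix A.

**(P1)** No entry of $\mathcal V$ vanishes, $[X_u,X_d]$ is invertible, and no orthonormal basis makes both $X_u$ and $X_d$ real.

**(P2)** Only the diagonal centre $Z_3$ of $G_f$ leaves $(\Sigma_u,\Sigma_d)$ fixed. The twelve invariants other than $\mathcal J$ are local coordinates on the space of orbits.

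**(P3)** Let $g$ run over the $SU(2)\subset SU(3)$ that fixes any given vector. Then $\Sigma_d\to g\Sigma_d$ changes the $|\mathcal V_{ij}|$ for some $g$ arbitrarily close to the identity. The same holds for $\Sigma_u$.

### 2.2 The scalar potential below dimension twelve

A monomial of dimension at most eleven cannot contain $\mathcal J$, and it contains $I_{22}$ at most once. Hence

$$V=V_0+V_1\,I_{22}, \tag{4}$$

where $V_0$ and $V_1$ depend on the other eleven coordinates. By (P2), $I_{22}$ can be varied alone near a realistic point. At a minimum this requires $V_1=0$. Then $V$ is constant along this variation, which changes $P$.

**Result 1.** *If the potential of $\Sigma_u$ and $\Sigma_d$ has dimension at most eleven, every realistic local minimum is flat.*

In particular, the dimension-eight terms that can fix the Cabibbo angle for two families [3] cannot fix a CP-violating CKM matrix. An obstruction that also rests on linearity in one invariant appears, for a different model, in ref. [11].

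### 2.3 The scalar potential at dimension twelve

Squares of dimension at most twelve can hold every coordinate except $I_{22}$ at a chosen value. The square of $I_{22}$ has dimension sixteen, but it turns out that $\mathcal J$ can take its place.

Fix realistic target values, marked by the superscript 0. Consider the configurations that share with the target the eleven invariants other than $I_{22}$ and $\mathcal J$. They have the target masses, and by eq. (3)

$$P(s)=P^0+s\,ab^T,\qquad I_{22}=I_{22}^0+s\,\Delta_u^0\Delta_d^0, \tag{5}$$

where $a=(u_2-u_3,\,u_3-u_1,\,u_1-u_2)$ and $b$ is the analogous vector for the $d_j$. Indeed, $a$ spans the vectors orthogonal to $(1,1,1)$ and $(u_1,u_2,u_3)$, and similarly for $b$.

In Appendix C we show that on this line $J^2=F(s)$, with $F$ a polynomial of degree at most three. The allowed points $(s,J)$ lie on a single loop, and the loop lies strictly on one side of its tangent at the target. Explicitly,

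$$f=|J^0|+\frac{F'(0)}{2|J^0|}\,s-\mathrm{sgn}(J^0)\,J\ \ge\ 0. \tag{6}$$

Equality holds only at $(s,J)=(0,J^0)$, where the second derivative of $f$ along the loop is positive. Substituting

$$s=\frac{I_{22}-I_{22}^0}{\Delta_u^0\Delta_d^0},\qquad J=\frac{\mathcal J}{2\Delta_u^0\Delta_d^0}$$

turns $f$ into an invariant polynomial of dimension twelve.

Let $h_1,\dots,h_{11}$ be the deviations of the eleven invariants from their targets. Add the redundant constraint $h_{12}=(A_u+A_d)^3-(A_u^0+A_d^0)^3$, which controls large fields. Take

$$V=f+\sum_{\alpha=1}^{11}\ell_\alpha h_\alpha+K\sum_{\alpha=1}^{12}h_\alpha^2, \tag{7}$$

where the $\ell_\alpha$ are the Lagrange multipliers that make the target stationary. Each $h_\alpha$ has dimension at most six, so $V$ has dimension twelve.

On the set $h=0$, the function $f$ is minimized exactly on the target orbit, and non-degenerately. Appendix B shows that for large enough $K$ the same is then true of $V$ in the whole field space.

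**Result 2.** *Any realistic masses and CKM matrix are realized by a potential of dimension twelve for $\Sigma_u$ and $\Sigma_d$ alone.*

### 2.4 Spontaneous CP violation

Under CP the generators $\mathrm{Im}\,B_q$ and $\mathcal J$ change sign. A CP-even monomial containing $\mathcal J$ therefore has dimension at least fifteen, while $I_{22}^2$ has dimension sixteen. Up to dimension fourteen eq. (4) still holds, so every realistic minimum is flat.

A polynomial bounded from below has even degree, so the next possibility is sixteen. There one can use the familiar sum of squares [3,8,16],

$$V=\sum_{I\ne\mathcal J}(I-I^0)^2,\qquad \mathrm{Im}\,B_q^0=0. \tag{8}$$

This potential is CP even. It vanishes exactly on the two orbits with $J=\pm J^0$, and by (P2) both are non-degenerate minima. Hence *for CP-invariant potentials bounded from below, the threshold is exactly dimension sixteen.*

## 3 Combining Fundamentals and Bi-Fundamentals

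We now keep the potential renormalizable and add fields. Antifundamentals need no separate treatment, since they are conjugates of fundamentals.

### 3.1 Up to two fundamentals

The non-singlet representations of $G_f$ with fewer than fourteen real components are a fundamental (6 components), a real octet (8), a sextet (12) and a pair of fundamentals (12). Each multiplet is charged under a single factor.

**Result 3.** *Add to $\Sigma_{u,d}$ any number of singlets and fewer than fourteen non-singlet real scalars. Then every realistic local minimum of a renormalizable potential is flat.*

Suppose first that no extra field is charged under $SU(3)_D$. Then $\Sigma_d$ enters only through $X_d$ and $B_d$:

$$V=V_0(A_d,B_d,B_d^*;\dots)+\tfrac12\beta_dA_{dd}+\lambda I_{11}+\mathrm{Tr}(X_dM_d). \tag{9}$$

The dots stand for the other fields. The Hermitian matrix $M_d$ is at most quadratic in the extra fields and vanishes if none of them is charged under $SU(3)_Q$. Otherwise it has one of these forms:

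- $Z\,c_d\,Z^\dagger$, for left-handed fundamentals forming the columns of $Z$, with $c_d$ a constant Hermitian matrix;
- a multiple of $SS^\dagger$, for a sextet $S$;
- a real polynomial in $C$, for an octet $C$.

Since $\Sigma_d$ is invertible, its general variation is $\eta\Sigma_d$ with $\eta$ an arbitrary complex matrix. This gives $\delta X_d=\eta X_d+X_d\eta^\dagger$ and $\delta B_d=B_d\mathrm{Tr}\,\eta$. Stationarity reads

$$\psi_d(X_d)+\lambda X_u+M_d=0,\qquad \psi_d(x)=\alpha_d+\beta_dx+\frac{\gamma_d}{x}. \tag{10}$$

Here $\alpha_d=\partial V_0/\partial A_d$ and $\gamma_d=B_d\,\partial V_0/\partial B_d$. The latter is real because all the other terms in eq. (10) are Hermitian. If no extra field is charged under $SU(3)_U$, the same equation holds with $u\leftrightarrow d$.

Up to the exchange $u\leftrightarrow d$, three cases exhaust the possible field contents.

**i) Nothing is charged under $SU(3)_D$, and at most one fundamental $z$ is charged under $SU(3)_Q$.** Then $M_d\propto zz^\dagger$.

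If $\lambda\neq0$, diagonalize $X_d$ and choose phases so that $z$ is real. Eq. (10) makes $X_u$ real, against (P1).

If $\lambda=0$, the potential is unchanged by $\Sigma_d\to g\Sigma_d$ with $gz=z$. The minimum is flat by (P3).

**ii) Two fundamentals, one sextet or one octet of $SU(3)_Q$.** The matrices $M_u$ and $M_d$ have a common eigenvector $n$. For two fundamentals it is a vector orthogonal to both, and in the other two cases $M_u$ and $M_d$ commute. Shift $M_q$ by a multiple of the identity, compensated in $\alpha_q$, so that $M_qn=0$. Then

$$\psi_u(X_u)\,n+\lambda X_d\,n=0,\qquad \psi_d(X_d)\,n+\lambda X_u\,n=0. \tag{11}$$

Take $\lambda=0$ first. If the kernel of $\psi_u(X_u)$ is one-dimensional, $n$ is an eigenvector of $X_u$. By (P1) it then overlaps all the eigenvectors of $X_d$, so $\psi_d(X_d)=0$. Thus for at least one $q$ the matrix $M_q=-\psi_q(X_q)$ vanishes on a two-dimensional subspace. Rotating $\Sigma_q$ within that subspace leaves $V$ unchanged, and the minimum is flat by (P3).

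Now take $\lambda\ne0$. We first show that $n$ overlaps every eigenvector of $X_u$. Work in the eigenbasis of $X_u$, with $n$ real, and suppose that one component vanishes, say $n_1$.

- If a second component vanishes, the first of eqs. (11) makes $n$ an eigenvector of both $X_u$ and $X_d$.
- Otherwise, the second row of that equation makes $(X_d)_{23}$ real. Its first row gives $(X_d)_{12}n_2+(X_d)_{13}n_3=0$, so rephasing the first basis vector makes all of $X_d$ real.

Both options contradict (P1). In the same way, $n$ overlaps every eigenvector of $X_d$.

It follows that the real span $\mathcal R_q$ of $n$, $X_qn$ and $X_q^{-1}n$ is three-dimensional. It consists of the vectors with real components in the eigenbasis of $X_q$ in which $n$ is real. It is therefore invariant under $X_q$, and scalar products within it are real.

By eq. (11), the vectors $n$, $X_un$ and $X_dn$ belong to both $\mathcal R_u$ and $\mathcal R_d$. If they were independent over the reals, the two spaces would coincide, and an orthonormal basis of that space would make $X_u$ and $X_d$ real. Hence

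$$X_dn=kX_un+k'n$$

with $k,k'$ real, and $k\ne0$ because $n$ is not an eigenvector of $X_d$. Comparison with eq. (11) gives

$$\gamma_u=\gamma_d=0,\qquad \beta_u=-\lambda k,\qquad \beta_d=-\lambda/k. \tag{12}$$

A renormalizable potential is linear in the determinants, so $\gamma_q=0$ means that their coefficients vanish at the vacuum values of the singlets. With the extra fields and $A_u,A_d$ held fixed, $V$ is then exactly quadratic in $X_u$ and $X_d$. Its change is

$$\delta V=-\frac{\lambda}{2k}\,\mathrm{Tr}\,(\delta X_d-k\,\delta X_u)^2. \tag{13}$$

This vanishes for $\delta X_d=k\,\delta X_u$ with any small traceless Hermitian $\delta X_u$. Such variations change the masses, so the minimum is flat.

**iii) Two fundamentals $\chi_u\sim(1,3,1)$ and $\chi_d\sim(1,1,3)$.** Put $v_q=\Sigma_q\chi_q$. The only terms that change under $\Sigma_d\to g\Sigma_d$, with $g\in SU(3)$, are

$$\lambda I_{11}+(\kappa\,v_u^\dagger v_d+\text{h.c.}).$$

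If $\lambda=0$, the rotations that fix $v_d$ make the minimum flat by (P3).

If $\lambda\neq0$, stationarity with respect to $g$ requires

$$\lambda[X_d,X_u]+\kappa\,v_dv_u^\dagger-\kappa^*v_uv_d^\dagger\ \propto\ 1. \tag{14}$$

The phase of $\chi_d$ appears only in the $\kappa$ term. Stationarity with respect to it gives $\mathrm{Im}(\kappa v_u^\dagger v_d)=0$, so the left-hand side of eq. (14) is traceless and must vanish. The commutator then has rank at most two, against (P1). This completes the proof of Result 3.

### 3.2 Three fundamentals

Let $Z=(z_1,z_2,z_3)$ be made of three fields in the $(3,1,1)$, and let $X_u^0,X_d^0$ be realistic target matrices. Define

$$\begin{gathered}h=\left(Z^\dagger Z-1,\ \ X_u-ZX_u^0Z^\dagger,\ \ X_d-ZX_d^0Z^\dagger\right),\\ f=-\mathrm{Re}\,(\det Z+B_u+B_d).\end{gathered} \tag{15}$$

On $h=0$ the matrix $Z$ is unitary, and $X_u,X_d$ have the target masses and mixing. The orbits in this set are labelled by the phases of the three determinants. The function $f$ has a unique non-degenerate minimum, where all three phases vanish. The differential of $h$ is onto, because $Z$ and $\Sigma_q$ are invertible.

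At the point $Z=1$ the Lagrange multipliers are three Hermitian matrices $L_0,L_u,L_d$. They can be included in an invariant way:

$$V=f+\mathrm{Tr}\,L_0(Z^\dagger Z-1)+\sum_q\mathrm{Tr}\!\left[ZL_qZ^\dagger\,(X_q-ZX_q^0Z^\dagger)\right]+K|h|^2. \tag{16}$$

All terms have dimension at most four, and Appendix B applies.

**Result 4.** *Any realistic masses and CKM matrix are realized by a renormalizable potential with three additional fundamentals. By Result 3, this number is the smallest possible.*

### 3.3 A light scalar

Eq. (16) writes the hierarchies directly into the couplings. We now show that three fundamentals carry a cost that no choice of potential can remove.

Collect all scalars in a vector $\phi$, with kinetic term $|\partial\phi|^2$. Let $24\bar\lambda$ be the largest fourth derivative of $V$ along a unit direction, within the ball whose radius is the length of the vacuum. For a renormalizable potential, $\bar\lambda$ is the maximum of the quartic part on the unit sphere. Define also

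$$\epsilon^2=y_u^2+y_c^2+y_d^2+y_s^2+y_b^2\,(1-|\mathcal V_{tb}|^2). \tag{17}$$

For the couplings at the weak scale, $\epsilon\simeq y_c\simeq4\times10^{-3}$.

**Result 5.** *Consider a renormalizable potential with at most three fundamentals and any singlets, or any smooth invariant potential of $\Sigma_{u,d}$ alone. At every realistic local minimum there is a scalar, other than the Goldstone bosons of $G_f$, with*

$$m^2\le4\bar\lambda\,\epsilon^2\Lambda_f^2. \tag{18}$$

This is a quantitative counterpart of the Georgi–Pais argument [17] used in ref. [6].

To prove it, we look for a symmetry $R$ of $V$ with $R^2=1$ such that the odd part of the vacuum, $\phi_-=\frac12(1-R)\phi$, has $|\phi_-|\le\epsilon$. Let $e_t^R$ and $e_b^R$ be the right singular vectors of the top and the bottom. There are four situations.

- *No fundamental of $SU(3)_U$.* Take $R=2e_t^Re_t^{R\dagger}-1\in SU(3)_U$. Then $|\phi_-|^2=y_u^2+y_c^2$.
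- *No fundamental of $SU(3)_D$.* In the same way, $|\phi_-|^2=y_d^2+y_s^2$.
- *No fundamental of $SU(3)_Q$.* Take $R=2e_te_t^\dagger-1\in SU(3)_Q$. Then $|\phi_-|^2=y_u^2+y_c^2+\sum_jd_j(1-P_{3j})\le\epsilon^2$.
- *One fundamental of each factor, $z$, $\chi_u$ and $\chi_d$.* This needs one more step.

In the last situation, the renormalizable potential is unchanged by a common sign flip of the three fundamentals. Indeed, by the diagonal $Z_3$, an odd term must contain three fundamentals, or three conjugates, and at most one further field. Its indices are then contracted with one Levi-Civita tensor. At least two entries of that tensor are the same fundamental, so the term vanishes.

Choose unit vectors $n_Q\perp z,e_t$ and $n_U\perp\chi_u,e_t^R$ and $n_D\perp\chi_d,e_b^R$. Let $R$ act as $1-2nn^\dagger$ in each factor. This is an element of $G_f$ times the sign flip, so it is a symmetry. It fixes the fundamentals and the top term of $\Sigma_u$. The odd part of the bottom term has squared norm

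$$y_b^2|n_Q^\dagger e_b|^2\le y_b^2(1-|\mathcal V_{tb}|^2).$$

The odd part of the light terms is orthogonal to it and has squared norm at most $y_u^2+y_c^2+y_d^2+y_s^2$. Again $|\phi_-|\le\epsilon$.

In all four situations, replace $R$ by the $G_f$-conjugate that minimizes $|\phi_-|$. Then $\phi_-$ is orthogonal to the Goldstone directions of $G_f$. It is also orthogonal to those of any accidental symmetry that commutes with $G_f$, since such a symmetry commutes with $R$. Moreover $\phi_-\neq0$ by (P2), because $R$ acts on $\Sigma_{u,d}$ as a non-central element of $G_f$.

Write $\phi=\phi_++\phi_-$. The function $w(\sigma)=V(\phi_++\sigma\phi_-)$ is even and stationary at $\sigma=1$. Hence $w'$ vanishes at $\sigma=-1,0,1$. The mean value theorem for divided differences gives $w''(1)=w''''(\xi)/3$ for some $|\xi|\le1$, so that

$$w''(1)\le8\bar\lambda|\phi_-|^4.$$

The lightest non-Goldstone scalar satisfies $m^2\le w''(1)/(2|\phi_-|^2)$, and eq. (18) follows.

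### 3.4 Four fundamentals

The bound disappears for the field content of ref. [7]:

$$z_1,z_2\sim(3,1,1),\qquad\chi_u\sim(1,3,1),\qquad\chi_d\sim(1,1,3). \tag{19}$$

**Result 6.** *For every $y_0>0$ there are constants $C_0$ and $m_0>0$ with the following property. Any CKM matrix and any spectrum with $y_0\le y_t,y_b\le1$ are realized by a renormalizable potential with the fields (19). All its couplings are bounded by $C_0$, and all non-Goldstone masses are at least $m_0\Lambda_f$.*

The constants do not depend on the four light Yukawa couplings or on the mixing. In particular, the masses stay finite as $\epsilon\to0$.

Put $Z=(z_1,z_2)$ and $z_3=(z_1\times z_2)^*$, which is a $(3,1,1)$ of dimension two. To a constant vector $e\in\mathbb C^3$ associate the triplet $\hat e=\sum_ie_iz_i$. Choose matrices $U_u=(e_u,e_c,e_t)$ and $U_d=(e_d,e_s,e_b)$ in $SU(3)$ with $U_u^\dagger U_d=\mathcal V$. After a common rotation, $e_t$ and $e_b$ have vanishing third components. Then $\hat e_t$ and $\hat e_b$ are linear in the fields.

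The constraints $h=0$ are $Z^\dagger Z=1$ and, for the up sector,

$$\chi_u^\dagger\chi_u=1,\qquad\Sigma_u\chi_u=y_c\,\hat e_c,\qquad A_u=y_u^2+y_c^2+y_t^2. \tag{20}$$

They are all at most quadratic in the fields. We take $f=f_u+f_d$, with

$$f_u=A_u-(1-\rho^2)\,|\Sigma_u^\dagger\hat e_t|^2-2\mu_u\,\mathrm{Re}\,B_u,\qquad\rho=\frac{y_u}{y_t},\qquad\mu_u=\frac{y_u}{y_c\,y_t}. \tag{21}$$

The down sector is obtained by replacing $(u,c,t)$ with $(d,s,b)$.

On the constraint set, $G_f$ brings $(z_1,z_2,z_3)$ to the identity matrix and $\chi_u$ to $(0,1,0)^T$. Then

$$U_u^\dagger\Sigma_u=\begin{pmatrix}p_1&0&p_2\\q_1&y_c&q_2\\r_1&0&r_2\end{pmatrix},\qquad|p|^2+|q|^2+|r|^2=(1+\rho^2)\,y_t^2. \tag{22}$$

With $\tilde r=(r_2^*,-r_1^*)$ one has $B_u=y_c\,\tilde r^\dagger p$, and $f_u$ becomes a constant plus a sum of squares:

$$f_u=y_c^2+|q|^2+|p-\rho\,\tilde r|^2. \tag{23}$$

Its minima are $q=0$, $p=\rho\tilde r$, $|r|=y_t$. They form a single orbit of the $SU(2)$ that fixes $\chi_u$, and eq. (23) grows quadratically away from that orbit. The choice $r=(0,y_t)$, and its analogue in the down sector, gives

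$$\Sigma_u=U_u\,\mathrm{diag}(y_u,y_c,y_t),\qquad\Sigma_d=U_d\,\mathrm{diag}(y_d,y_s,y_b). \tag{24}$$

The differential of $h$ is onto. To see this, vary in turn $Z$, the length of $\chi_q$, the second column of $\Sigma_q$ and the length of $r$. The Lagrange multipliers are therefore unique and depend continuously on the parameters.

Only the constraints on $\Sigma_q\chi_q$ are not invariants. The multiplier for the up sector is a vector $\ell$, which we include as $\mathrm{Re}\,\hat\ell^\dagger(\Sigma_u\chi_u-y_c\hat e_c)$, and likewise for the down sector. These terms have dimension at most four. Thus $V=f+(\text{multiplier terms})+K|h|^2$ is renormalizable, and Appendix B applies.

Finally, use as parameters $y_t\in[y_0,1]$, the ratios $y_c/y_t$ and $y_u/y_c$ in $[0,1]$, their down-type analogues, and the pair $(U_u,U_d)$. They range over a compact set, on which all the data above are continuous, including at $y_c=0$.

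The stabilizer of the vacuum is trivial on the whole set. The vectors $z_1,z_2$ break $SU(3)_Q$ completely. The non-zero orthogonal vectors $\chi_u$ and $\Sigma_u^\dagger\hat e_t$ do the same for $SU(3)_U$, and similarly for $SU(3)_D$. The uniform statement of Appendix B now gives Result 6.

The hierarchies arise here through the mechanism of refs. [6,7]. Varying the second column of $\Sigma_u$ gives $\ell=-2y_c(1-y_u^2/y_c^2)\,e_c$. The operators linear in $\Sigma_u\chi_u$ therefore have coefficients proportional to $y_c$, while the determinant has a coefficient proportional to $y_u/y_c$. Each of these small couplings restores a phase symmetry when it vanishes.

## 4 Conclusions

We have found the exact requirements for an MFV potential to fix the full quark flavour sector, CP violation included.

With bi-fundamentals alone, the failure of the renormalizable potential found in ref. [3] persists through dimension eleven. It ends at dimension twelve, where the Jarlskog invariant supplies the curvature needed to fix the last mixing parameter. For spontaneous CP violation the threshold is sixteen.

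At the renormalizable level, the minimal number of extra fundamentals is three, one fewer than proposed in ref. [7]. The number four has a precise meaning as well: it is the smallest for which the light Yukawa couplings and the mixing can be made arbitrarily small at bounded couplings without producing a light scalar. With four fundamentals the measured parameters are obtained exactly, at the absolute minimum.

These results do not explain the hierarchies. The potential of sect. 3.4 needs couplings as small as $y_u/y_c$. They are protected by symmetries, but they do not meet the ten per cent naturalness criterion of ref. [3]. We have not computed the constants $C_0$ and $m_0$, nor included loop corrections. For general representations, the minimal number of extra non-singlet real scalars lies between fourteen and eighteen. The contents left undecided below eighteen are a fundamental with an octet, and two octets.

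## Appendix A. Properties of realistic configurations

**Proof of (P2).** The $SU(3)_Q$ component of a transformation that fixes $\Sigma_u$ and $\Sigma_d$ is diagonal in the eigenbases of both $X_u$ and $X_d$. Since no $\mathcal V_{ij}$ vanishes, it is a multiple of the identity. Since the $\Sigma_q$ are invertible, the other two components equal it. The orbits thus have dimension 24 in a field space of dimension 36.

Consider the twelve-parameter family

$$\Sigma_d=e^{i\varphi_d}\mathrm{diag}(y_d,y_s,y_b),\qquad\Sigma_u=e^{i\varphi_u}\mathcal V^\dagger\mathrm{diag}(y_u,y_c,y_t),$$

with $\mathcal V$ in the standard parametrization. The twelve invariants have a non-singular Jacobian with respect to these parameters, for three reasons.

- The invariants $A_q$, $A_{qq}$ and $B_q$ determine the distinct non-zero eigenvalues and the phases $\varphi_q$ in a non-singular way.
- At fixed masses, the $I_{kl}$ are affine coordinates on the matrices $P$ with unit row and column sums. This follows from eq. (3), because the Vandermonde matrices of the $u_i$ and the $d_j$ are invertible.
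- The entries $P_{13},P_{12},P_{23}$ determine the three angles, and $\partial P_{21}/\partial\delta=-2J/\cos^2\theta_{13}\ne0$.

The differential of the twelve invariants therefore has rank twelve, and its kernel is the tangent space to the orbit.

**Proof of (P3).** Let $v$ be the fixed unit vector. Decompose $\mathbb C^3=\mathbb Cv\oplus v^\perp$ and write

$$X_q=\begin{pmatrix}x_q&\xi_q^\dagger\\\xi_q&X_q'\end{pmatrix}.$$

After the rotation,

$$I_{11}=x_ux_d+2\,\mathrm{Re}(\xi_u^\dagger g\,\xi_d)+\mathrm{Tr}(X_u'\,gX_d'g^\dagger). \tag{A.1}$$

Suppose that this is constant near $g=1$. By analyticity it is constant on all of $SU(2)$. The second term is odd under $g\to-g$ and the third is even, so each is constant separately.

Now $SU(2)$ acts transitively on the unit vectors of $\mathbb C^2$ and on the unit traceless Hermitian matrices. Hence one $\xi_q$ vanishes, say $\xi_u$, and one $X'_q$ is a multiple of the identity.

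Then $v$ is an eigenvector of $X_u$, and $X_u'$ has distinct eigenvalues. So it is $X_d'$ that is a multiple of the identity. A non-zero vector of $v^\perp$ orthogonal to $\xi_d$ is then an eigenvector of $X_d$ orthogonal to $v$. This gives a zero entry in $\mathcal V$, against (P1).

Thus $I_{11}$ changes while the masses stay fixed, so $P$ changes. Rotating $\Sigma_u$ by $g$ is equivalent to rotating $\Sigma_d$ by $g^{-1}$.

## Appendix B. From a constrained minimum to a potential

We use the method of multipliers [18] in the following form. Let $h$ be a $G_f$-covariant polynomial map with invariant norm $|h|$. Let $f$ be an invariant polynomial, understood here to include the multiplier terms. Suppose that a point $\phi_0$ with $h(\phi_0)=0$ satisfies three conditions.

1. Near $\phi_0$ the set $h=0$ is a manifold with tangent space $\ker dh$. On the set $h=0$, the function $f$ attains its absolute minimum exactly on the orbit of $\phi_0$, with positive Hessian transverse to the orbit.
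2. $df(\phi_0)=0$.
3. The degree of $f$ does not exceed that of $|h|^2$, and the highest-degree part of $|h|^2$ is positive away from the origin.

*Then, for large $K$, the absolute minima of $V=f+K|h|^2$ are exactly the orbit of $\phi_0$, and the Hessian of $V$ is positive transverse to it. If the data vary continuously over a compact parameter set, with orbits of constant dimension, then $K$ and a positive lower bound for this Hessian can be chosen uniformly.*

The multiplier terms vanish on $h=0$, so they ensure condition 2 without affecting condition 1. Condition 3 holds in sect. 2.3 because of $h_{12}$. In sect. 3.2 it holds because the quadratic part of $h$ vanishes only for $Z=X_u=X_d=0$. In sect. 3.4 it holds because the norm of every field is constrained.

To prove the statement, let $N$ be the normal space to the orbit at $\phi_0$. The Hessian of $V$ is $f''+2K|dh|^2$. By conditions 1 and 2, $f''$ is positive on $N\cap\ker dh$. The unit sphere of $N$ is compact, so the sum is positive on all of $N$ for $K\ge K_0$. We now cover the field space with three regions.

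- In a fixed invariant neighbourhood of the orbit, $V>f(\phi_0)$ off the orbit for every $K\ge K_0$.
- Outside a fixed large ball, the same inequality holds for large $K$, by condition 3.
- In the remaining compact region, the closed subset where $f\le f(\phi_0)$ does not meet $h=0$. There $|h|^2$ has a positive lower bound, so a large $K$ again gives $V>f(\phi_0)$.

Each of these estimates persists under small changes of the parameters, and increasing $K$ only strengthens them. A finite covering of the parameter set gives the uniform statement.

For large $K$ the highest-degree part of $V$ is positive and the minimum is non-degenerate. Small changes of all the allowed couplings up to that degree therefore only displace the vacuum. The realistic vacua of Results 2, 4 and 6 thus exist on open sets of couplings.

## Appendix C. The Jarlskog invariant at fixed lower invariants

For two rows $i\ne i'$ of $P$, put $p_k=P_{ik}P_{i'k}$. The corresponding unitarity triangle has squared sides $p_k$ and area $|J|/2$ [19]. Heron's formula gives

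$$4J^2=4p_1p_2-(p_1+p_2-p_3)^2, \tag{C.1}$$

which is symmetric in the three $p_k$. The three choices of rows give the same value on an open set of matrices with unit row and column sums, by Appendix A. They therefore give the same polynomial on all such matrices.

Let $4F(s)$ be this polynomial on the line (5). Its $s^4$ coefficient is proportional to Heron's expression for the squared sides $b_k^2$. That expression vanishes, because $b_1+b_2+b_3=0$. Hence $\deg F\le3$. We also read from eq. (C.1):

$(\ast)$ If $F(s)>0$, then for each pair of rows the three $p_k$ are non-zero and have the same sign.

**The allowed range of $s$.** The matrix $ab^T$ has entries of both signs, so the condition $P_{ij}(s)\ge0$ defines a compact interval $[s_a,s_b]$. At each end an entry of $P$ vanishes, so $F\le0$ there by $(\ast)$. Since $F(0)>0$, there are roots $s_-<0<s_+$ nearest to the origin, and they lie in the interval. Thus

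$$F=(s-s_-)(s_+-s)\,L(s), \tag{C.2}$$

with $L$ of degree at most one and positive on $(s_-,s_+)$.

We claim that $F<0$ on the rest of $[s_a,s_b]$. Suppose that $F(s')\ge0$ for some $s_+<s'\le s_b$. Then $L(s')\le0$, so $L$ is decreasing and $F>0$ for all $s>s'$. Since $F(s_b)\le0$, this forces $s'=s_b$, and $s_b$ is a simple root of $F$.

Just beyond $s_b$ some entry of $P$ is negative. Another entry of the same column is positive, because the column adds up to one. By $(\ast)$, all three $p_k$ of these two rows are negative just beyond $s_b$. They are non-negative at $s_b$, so they all vanish there. As $F$ is a quadratic form in the $p_k$, it has a multiple root at $s_b$, which is a contradiction.

The same argument applies to the left of $s_-$. Every allowed configuration therefore has $s\in[s_-,s_+]$ and $J=\pm\sqrt{F(s)}$.

**The tangent line.** Let $\tau(s)=|J^0|+sF'(0)/(2|J^0|)$. The polynomial $\tau^2-F$ has degree at most three and a multiple root at the origin, so

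$$\tau^2-F=s^2\,m(s), \tag{C.3}$$

with $m$ of degree at most one.

At the end points, $m(s_\pm)=\tau(s_\pm)^2/s_\pm^2\ge0$. These two values cannot both vanish, since $\tau$ has at most one zero. Hence $m>0$ on $(s_-,s_+)$. On this interval $\tau^2\ge F>0$, so $\tau$ is positive, and $\tau>\sqrt F$ except at $s=0$.

The inequality is also strict at the end points. If $\tau(s_+)=0$, then $m(s_+)=0$ and $m'<0$. Eq. (C.3) would give $F'(s_+)=-s_+^2m'>0$, which is impossible because $F$ falls to zero there from positive values. The point $s_-$ is excluded in the same way.

This proves eq. (6), with equality only at the target. Near the target,

$$f=\tau-\sqrt F=\frac{s^2\,m(s)}{\tau+\sqrt F},\qquad f''(0)=\frac{m(0)}{|J^0|}>0. \tag{C.4}$$
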